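# Harnack's inequality and Green functions on stationary varifolds without Moser iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo proved a relative isoperimetric inequality and a Harnack inequality near indecomposable points of stationary integral varifolds, and applied them to Green functions. We give a short proof that uses neither Moser iteration nor any lemma of John–Nirenberg type. One test function, a potential minus a paraboloid, replaces them. The same tools give an exact formula for the Green function and short proofs of its existence, asymptotics and convergence. The asymptotics at the pole turn out to need no hypothesis on the pole.

## 1. Results

Let $V$ be a stationary integral $n$-varifold in an open subset of $\mathbb R^N$, where $N=n+k$ and $n\ge2$. Integrals are taken with respect to $\mu=\|V\|$, and $\nabla$ is the tangential gradient. Suprema, infima and oscillations are essential ones. Put
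$$\theta(x,r)=\frac{\mu(B_r(x))}{\omega_nr^n},$$
and let $\Theta(x)$ and $\Theta(\infty)$ be its limits as $r\to0$ and $r\to\infty$. The boundary of a measurable set $E$ is $V\partial E=-\delta(V\llcorner E)$. By stationarity, $V\partial E=-V\partial E^c$.

A stationary integral varifold is *indecomposable* if it is not a sum of two nonzero stationary integral varifolds. We call $V$ indecomposable at $x$, or at infinity, if all its tangent cones there are indecomposable.

The main theorem is [G, Theorem 1.4].

**Theorem 1.** *Let $V$ be indecomposable at $x\in\operatorname{spt}V$. There are $\beta_0,\epsilon_0\in(0,1)$ and $r_0>0$ with the following property. Let $r<r_0$, and let $V'$ be a stationary integral varifold in $B_r(x)$ with $\mathbf F_{B_r(x)}(V,V')<\epsilon_0r^n$ and $\operatorname{spt}V'\cap B_{\beta_0r/2}(x)\ne\emptyset$.*

*(i) For every $\|V'\|$-measurable $E$, with $\gamma=\gamma(n,k)$ the isoperimetric constant,*
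$$\|V'\partial E\|(B_r(x))\ge\frac1{2\gamma}\min\big\{\|V'\|(B_{\beta_0r}(x)\cap E),\ \|V'\|(B_{\beta_0r}(x)\setminus E)\big\}^{\frac{n-1}n}.$$

*(ii) If $0\le u\in W^{1,2}(B_r(x),V')$ and $-\Delta_{V'}u=f\in L^q$ with $q>n/2$, then*
$$\sup_{B_{\beta_0r}(x)}u\le C\Big(\inf_{B_{\beta_0r}(x)}u+r^{2-n/q}\|f\|_{L^q(B_r(x),\|V'\|)}\Big).$$
*Here $C=C(n,k,q,\Lambda,\beta_0)$, where $\|V'\|(B_r(x))\le\Lambda\omega_nr^n$.*

As in [G, proof of Theorem 3.5], the varifold distance $\mathbf F$ is scaled so that the hypothesis makes $V$ and $V'$ $\epsilon_0$-close after $B_r(x)$ is dilated to the unit ball.

**Previous proofs.** Bombieri and Giusti [BG] proved these inequalities for area-minimizing boundaries. Versions for other classes are in [W] and [DJX], and Theorem 1 is due to Guo. His proof follows [BG]. It obtains (i) by compactness and deduces a Neumann–Sobolev inequality. For (ii) it invokes Moser iteration, for positive and negative powers of $u$, and the abstract John–Nirenberg theorem of [BG]. The difficulty is that (i) need not hold on smaller balls with other centres, so the usual covering arguments are unavailable.

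**What is new.** We keep the short compactness proof of (i) and include it in full. The new part is the passage from (i) to (ii), which involves no iteration and no covering. Sections 2 and 3 contain the whole proof of Theorem 1.

The method also simplifies Guo's theorems on Green functions. For these let $n\ge3$, and let $V$ be stationary in $\mathbb R^N$ with $\Theta(\infty)\le\Lambda<\infty$. For a fixed centre $x$ put
$$\Gamma(y)=\frac{|y-x|^{2-n}}{n(n-2)\omega_n},\qquad \kappa(y)=\frac{|(y-x)^\perp|^2}{\omega_n|y-x|^{n+2}}.$$
Let $\mathcal G=(-\Delta)^{-1}$ be the potential operator defined in Section 4.

**Theorem 2.** *Every $x\in\operatorname{spt}V$ is the pole of a Green function $G(x,\cdot)\ge0$, given by*
$$\Theta(x)\,G(x,\cdot)=\Gamma-\mathcal G\kappa\le\Gamma.\tag{1}$$
*It lies in $W^{1,2}_{\rm loc}$ away from $x$ and in $W^{1,p}_{\rm loc}$ for $1\le p<\frac n{n-1}$. It satisfies $\int\nabla G(x,\cdot)\cdot\nabla\phi=\phi(x)$ for $\phi\in C_c^\infty(\mathbb R^N)$. Moreover:*

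*(a) $G(x,y)/\Gamma(y)\to1/\Theta(x)$ as $y\to x$. The same holds for the Dirichlet Green function $G_\Omega$ of any open $\Omega\ni x$.*

*(b) If $V$ is indecomposable at infinity, then $G(x,y)/\Gamma(y)\to1/\Theta(\infty)$ as $|y|\to\infty$.*

This contains [G, Theorems 1.5 and 1.8]. There, (a) and the bound $G\le\Gamma/\Theta(x)$ require a regular or indecomposable pole. Both limits also require the singular sets of the tangent cones to have locally finite $\mathcal H^{n-2}$ measure. We remove these hypotheses. For smooth minimal submanifolds the upper bound is due to Cheng, Li and Yau [CLY].

**Theorem 3.** *Let $V_i\to V$, all stationary and integral with density at infinity at most $\Lambda$. Suppose $V$ has multiplicity one and $\operatorname{sing}V$ has locally finite $\mathcal H^{n-2}$ measure. Let the open sets $\Omega_i$ exhaust $\mathbb R^N$, with $\Omega_i=\mathbb R^N$ allowed. Let $\operatorname{spt}V_i\ni x_i\to x_0$, where $x_0$ is regular or indecomposable. Let $g_i$ be the Green function of $V_i$ on $\Omega_i$ with pole $x_i$, and let $g=G(x_0,\cdot)$.*

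*Then $g_i\to g$ smoothly on $\operatorname{reg}V\setminus\{x_0\}$, and in $L^p$ on compact sets for $1\le p<\frac n{n-2}$. If $\operatorname{spt}V_i\ni y_i\to y\ne x_0$, then*
$$\limsup_{i\to\infty}|g_i(y_i)-g(y)|\le C(n,\Lambda)\lim_{\sigma\to0}\operatorname*{osc}_{B_\sigma(y)}g.\tag{2}$$
*The right side vanishes at regular and indecomposable points $y$. It vanishes at every $y\neq x_0$ if $V$ is a cone with vertex $x_0$. It is always $o(|y-x_0|^{2-n})$ as $y\to x_0$.*

Thus the convergence is uniform on every compact set of continuity points of $g$. This is [G, Theorem 1.7] with one necessary correction. That statement also asserts uniform convergence on a whole neighbourhood of each indecomposable point, and on all small annuli about $x_0$. Section 6 shows that these two clauses can fail.

## 2. Tools

We use the following classical facts.

- **Monotonicity** [S, §17]. We have $\theta(x,\sigma)-\theta(x,\rho)=\int_{B_\sigma(x)\setminus B_\rho(x)}\kappa$, and $\Theta\ge1$ on $\operatorname{spt}V$.
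- **Isoperimetric and Sobolev inequalities** [A, 4.10 and §7], [MS]. If $T$ is an integral varifold in $B_1$ with finite first variation, then $m(t)=\|T\|(B_t)$ satisfies $m^{(n-1)/n}\le\gamma(\|\delta T\|(B_1)+m')$ for a.e. $t<1$. On $V$, compactly supported functions satisfy $\|\phi\|_{n/(n-1)}\le C\|\nabla\phi\|_1$.
- **Coarea** [A, 4.10]. For smooth $v$, $\int_{\mathbb R}\|V\partial\{v>t\}\|(B_1)\,dt\le\int_{B_1}|\nabla v|$.
- **Compactness** [A, 6.4]. Integral varifolds with locally bounded mass and first variation subconverge to an integral varifold.

Sobolev spaces are defined by approximation with Lipschitz functions, as in [G]. Smooth functions are dense, and the usual product, chain and truncation rules hold [Me, §5]. Equations and differential inequalities are meant weakly.

Let $\Omega$ be open and relatively compact, and let $f\in L^q(\Omega)$ with $q>n/2$. The Sobolev inequality and the Riesz theorem give a unique $\mathcal G_\Omega f\in W_0^{1,2}(\Omega)$ with $-\Delta\mathcal G_\Omega f=f$. The operator $\mathcal G_\Omega$ is symmetric. Testing with the negative part shows that it preserves nonnegativity.

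**Lemma 1 (Kato's inequality).** *Let $w,\phi\in W^{1,2}(\Omega)$, with at least one of them in $W_0^{1,2}(\Omega)$. Suppose $\phi\ge0$ and $-\Delta w\le f$, where $f$ and $f\phi$ are integrable. Then*
$$\int\nabla w^+\cdot\nabla\phi\le\int_{\{w>0\}}f\phi.$$

*Proof.* By truncation we may assume $\phi$ is bounded. Test with $\phi\min(w^+/\epsilon,1)\in W_0^{1,2}(\Omega)$. Discard the nonnegative term $\epsilon^{-1}\int_{\{0<w<\epsilon\}}\phi|\nabla w|^2$ and let $\epsilon\to0$. ∎

In particular, $w^+$ is subharmonic if $w$ is, and $|w|$ is subharmonic if $w$ is harmonic.

For a centre $x$ and $\rho>0$ define
$$e_\rho=\frac{1_{B_\rho(x)}}{\omega_n\rho^n},\qquad \Gamma_\rho(y)=\int_{|y-x|}^{L}\frac{t\,dt}{n\omega_n\max(t,\rho)^n}.$$
For $n\ge3$ take $L=\infty$, so that $\Gamma_\rho\uparrow\Gamma$ as $\rho\downarrow0$. For $n=2$ take $L=4$, let $\Gamma$ denote the logarithmic limit, and consider only $\Omega\subset B_2$. We write $\Gamma^x$ when the centre matters.

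The Euclidean gradient of $\Gamma_\rho$ is $D\Gamma_\rho=-(y-x)/(n\omega_n\max(|y-x|,\rho)^n)$. Stationarity applied to the field $\phi\,D\Gamma_\rho$ gives
$$-\Delta\Gamma_\rho=e_\rho+\kappa\,1_{\mathbb R^N\setminus B_\rho(x)}.\tag{3}$$
The corner at radius $\rho$ is handled by smoothing the radial profile, since the tangential part of $y-x$ vanishes a.e. on that sphere.

**Lemma 2.**

*(a) If $v\ge0$ is subharmonic in $B_R(x)$, then $\int ve_\rho$ is nondecreasing in $\rho\in(0,R)$, and*
$$\sup_{B_{R/2}(x)}v\le C(n)R^{-n}\int_{B_R(x)}v.$$

*(b) For a.e. $x\in\Omega$, $\ |\mathcal G_\Omega f(x)|\le\int_\Omega\Gamma^x|f|$.*

*(c) If $V$ is stationary in $B_3$ and $\theta(0,3)\le\Lambda$, then $\sup|\mathcal G_{B_2}f|\le C(n,q,\Lambda)\|f\|_{L^q(B_2)}$.*

*Proof.* (a) This is the mean value inequality of [MS]. For $\rho<\sigma<R$, the function $\Gamma_\rho-\Gamma_\sigma$ is nonnegative and vanishes outside $B_\sigma(x)$. By (3),
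$$0\ge\int\nabla v\cdot\nabla(\Gamma_\rho-\Gamma_\sigma)\ge\int v\,(e_\rho-e_\sigma).$$
For the supremum bound, use this with centre at a Lebesgue point in $B_{R/2}(x)$. Take $\sigma=R/2$, let $\rho\to0$, and recall that $\Theta\ge1$.

(b) We may assume $f\ge0$, so that $w=\mathcal G_\Omega f\ge0$. By (3) and Lemma 1,
$$\int we_\rho\le\int\nabla w\cdot\nabla\Gamma_\rho\le\int_\Omega f\,\Gamma_\rho.$$
Let $\rho\to0$ at a Lebesgue point $x$ of $w$.

(c) Monotonicity gives $\mu(B_s(x))\le3^n\Lambda\omega_ns^n$ for $x\in B_2$ and $s\le1$. The conjugate exponent satisfies $(n-2)q'<n$, so $\Gamma^x$ is bounded in $L^{q'}(B_2)$. Apply (b) and Hölder's inequality. ∎

## 3. Proof of Theorem 1

Say that a stationary varifold in $B_3$ satisfies $I(\beta)$ if, for all measurable $E$,
$$\min\{\mu(B_\beta\cap E),\ \mu(B_\beta\setminus E)\}^{\frac{n-1}n}\le2\gamma\,\|V\partial E\|(B_1).$$

**Lemma 3** (the argument of [BG] and [G]). *Let stationary integral varifolds $V_j$ converge in $B_3$ to an indecomposable cone $\mathbf C$, and let $\beta_j\to0$. Then $V_j$ satisfies $I(\beta_j)$ for large $j$.*

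*Proof.* Suppose that, along a subsequence, $E_j$ violates $I(\beta_j)$. The varifolds $V_j\llcorner E_j$ and $V_j\llcorner E_j^c$ have the same total first variation $P_j$ in $B_1$. For either one, the mass $m(t)$ in $B_t$ satisfies
$$2\gamma P_j<m(\beta_j)^{(n-1)/n}\le C\beta_j^{n-1}.$$
Hence $P_j\to0$. The isoperimetric inequality also gives $0<m^{(n-1)/n}\le2\gamma m'$ a.e. on $(\beta_j,1)$, so $m(t)\ge\big((t-\beta_j)/(2n\gamma)\big)^n$.

The two pieces therefore subconverge to stationary integral varifolds in $B_1$ whose sum is $\mathbf C$ and whose supports both contain $0$. Their tangent cones at $0$, taken along a common sequence of scales, decompose $\mathbf C$. This is a contradiction. ∎

**Proposition 4.** *Let $V$ be stationary in $B_3$ with $\theta(0,3)\le\Lambda$. Suppose $V$ satisfies $I(\beta)$ for some $\beta\le1$, and $\operatorname{spt}V$ meets $B_{\beta/2}$. If $0\le u\in W^{1,2}(B_2)$ and $-\Delta u=f\in L^q(B_2)$ with $q>n/2$, then*
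$$\sup_{B_{\beta/4}}u\le C\Big(\inf_{B_{\beta/4}}u+\|f\|_{L^q(B_2)}\Big).$$

*Proof.* Positive constants $c,C$ depend only on $n,k,q,\Lambda,\beta$. Write $B=B_\beta$. By monotonicity, $c\le\mu(B)\le C$. Fix a cutoff $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$ and $|\nabla\zeta|\le2$.

For smooth $v$, property $I(\beta)$ and coarea give
$$\int_B\!\int_B|v(y)-v(z)|=2\int_{\mathbb R}\mu(B\cap\{v>t\})\,\mu(B\cap\{v\le t\})\,dt\le C\int_{B_1}|\nabla v|.\tag{4}$$
By density, this Poincaré inequality holds for all $v\in W^{1,2}(B_2)$.

*Step 1: a lower bound.* We claim the following.

> If $0\le h\in W^{1,2}(B_2)$ is superharmonic and $h\ge t$ on a subset of $B$ of measure at least $\delta>0$, then $h\ge e^{-C/\delta}t$ on $B_{\beta/2}$.

We use Moser's logarithm [Mo]. Assume $t=1$ and put $v=-\log(h+\epsilon)$. Testing with $\phi/(h+\epsilon)$ gives $\Delta v\ge|\nabla v|^2$. Testing this with $\zeta^2$ gives
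$$\int\zeta^2|\nabla v|^2\le4\int|\nabla\zeta|^2\le C.$$
Since $v^+$ vanishes on a subset of $B$ of measure at least $\delta$, (4) yields $\int_Bv^+\le C/\delta$. As $v^+$ is subharmonic, Lemma 2(a) gives $v\le C/\delta$ on $B_{\beta/2}$. Let $\epsilon\to0$.

*Step 2: the case $f=0$.* Let $m$ be a median of $u$ on $B$. Thus both $B\cap\{u\ge m\}$ and
$$A=B\cap\{u\le m\}$$
have measure at least $\mu(B)/2$. By Step 1,
$$m\le C\inf_{B_{\beta/2}}u.\tag{5}$$

To bound $u$ from above, we apply Step 1 again, this time to the potential $\eta=\mathcal G_{B_2}1_A$. By Lemma 2(c), $0\le\eta\le C$. Also
$$c\le\mu(A)=\int\nabla\eta\cdot\nabla\zeta\le C\|\nabla\eta\|_2=C\Big(\int_A\eta\Big)^{1/2}.$$
These two bounds force $\eta\ge c$ on a subset of $A$ of measure at least $c$. By Step 1 there is a constant $a>0$, with the same dependence as $c$, such that $\eta\ge5a$ on $B_{\beta/2}$.

Now put
$$w=\eta-a(4-|y|^2)\in W_0^{1,2}(B_2).$$
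Then $w>0$ on $B_{\beta/2}$. Stationarity gives $\Delta|y|^2=2n$, so $-\Delta w=1_A-2na$. Since $u$ is harmonic and nonnegative, Lemma 1 with $\phi=u$ gives
$$0=\int\nabla w^+\cdot\nabla u\le\int_{\{w>0\}}(1_A-2na)\,u\le m\,\mu(A)-2na\int_{B_{\beta/2}}u.$$
Together with Lemma 2(a) and (5), this yields
$$\sup_{B_{\beta/4}}u\le C\int_{B_{\beta/2}}u\le Cm\le C\inf_{B_{\beta/4}}u.$$

*Step 3: general $f$.* By Lemma 2(c), $K=\sup|\mathcal G_{B_2}f|\le C\|f\|_{L^q(B_2)}$. Apply Step 2 to the harmonic function $u-\mathcal G_{B_2}f+K$, which lies between $u$ and $u+2K$. ∎

**Proof of Theorem 1.** Rescale $B_r(x)$ to $B_3$. We claim that for some integer $j\ge2$, with $r_0=\epsilon_0=1/j$, every rescaled $V'$ satisfying the distance hypothesis has property $I(1/j)$.

Otherwise choose a counterexample $V_j'$ at a scale $r_j<1/j$ for each $j$. The corresponding rescalings of $V$ subconverge to a tangent cone at $x$. Hence so do the rescalings of $V_j'$, contradicting Lemma 3.

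Take $\beta=1/j$ and $\beta_0=\beta/12$, so that $B_{\beta_0r}(x)$ rescales to $B_{\beta/4}$. Then $I(\beta)$ implies (i), and Proposition 4 gives (ii). ∎

## 4. Proof of Theorem 2

From now on $n\ge3$, $V$ is stationary in $\mathbb R^N$, and $\theta\le\Lambda$.

### Oscillation

If $V$ is indecomposable at $x$, Theorem 1 with $V'=V$ gives the Harnack inequality on all small balls $B_s(x)$. If $V$ is indecomposable at infinity, the same proof gives it on all large balls about any fixed $x\in\operatorname{spt}V$. Applying it to $u-\inf u$ and $\sup u-u$ and adding, we get at these scales
$$\operatorname*{osc}_{B_{\beta_0s}(x)}u\le\tau\operatorname*{osc}_{B_s(x)}u+Cs^2\|\Delta u\|_\infty,\qquad\tau<1.$$
Repeated application gives two consequences.

**(O1)** If $V$ is indecomposable at $x$ and $u$ is harmonic near $x$, then $\operatorname{osc}_{B_s(x)}u\to0$ as $s\to0$.

**(O2)** Let $V$ be indecomposable at infinity. If the functions $u_j$ are uniformly bounded on $V$ and $\|\Delta u_j\|_\infty\to0$, then $\operatorname{osc}_{B_s(x)}u_j\to0$ for every fixed $s$.

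### The potential operator

For $f\ge0$, Lemma 1 shows that the zero extension of $w=\mathcal G_\Omega f$ satisfies $-\Delta w\le f$. Testing with $(w-\mathcal G_{\Omega'}f)^+$ then gives $\mathcal G_\Omega f\le\mathcal G_{\Omega'}f$ for $\Omega\subset\Omega'$.

So for any open $\Omega$ and measurable $f\ge0$ we may define $\mathcal G_\Omega f$ as the increasing limit of $\mathcal G_{\Omega\cap B_j}\min(f,j)$. Put $\mathcal G=\mathcal G_{\mathbb R^N}$. These operators are additive and symmetric, commute with increasing limits, and satisfy Lemma 2(b). They extend linearly to bounded, compactly supported $f$.

Solutions of $-\Delta u=f$ satisfy Caccioppoli's inequality
$$\int\zeta^2|\nabla u|^2\le4\int u^2|\nabla\zeta|^2+2\int\zeta^2fu.\tag{6}$$
By (6) and weak compactness, $\mathcal G_\Omega f$ is a $W^{1,2}_{\rm loc}$ solution on any open part of $\Omega$ where it and $f$ are locally bounded.

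### Existence

Take $x=0$ and write $\Theta=\Theta(0)$. If $\rho<d$ and $B_d\subset\Omega$, then $\Gamma_\rho-\Gamma_d$ has zero boundary values. So (3) gives
$$\mathcal G_\Omega e_\rho+\mathcal G_\Omega(\kappa1_{B_d\setminus B_\rho})=\Gamma_\rho-\Gamma_d+\mathcal G_\Omega e_d.\tag{7}$$
By Lemma 2(b), $0\le\mathcal G_\Omega e_d\le Cd^{2-n}$. Taking $\Omega=\mathbb R^N$ and $d\to\infty$ gives
$$\mathcal Ge_\rho+\mathcal G(\kappa1_{\mathbb R^N\setminus B_\rho})=\Gamma_\rho.\tag{8}$$
In particular $0\le\mathcal G_\Omega e_\rho\le\Gamma$. By (7), $\mathcal G_\Omega e_\rho$ converges a.e., and hence in $L^1_{\rm loc}$, as $\rho\to0$. Call the limit $\Theta\,G_\Omega(0,\cdot)$, and put $G=G_{\mathbb R^N}$.

Now (8) gives (1). Comparing (7) for $\Omega$ and for $\mathbb R^N$ gives
$$0\le G(0,\cdot)-G_\Omega(0,\cdot)\le C(n,\Lambda)\,d^{2-n}.\tag{9}$$
These are the Green functions of [G]. There, following [GW], they are defined as subsequential limits of $\mathcal G_\Omega e_\rho/\theta(0,\rho)$, first as $\rho\to0$ and then as $\Omega\uparrow\mathbb R^N$.

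Since $\mathcal Ge_\rho\le\Gamma$ and $\int e_\rho\le\Lambda$, inequality (6) gives
$$\int_{B_{2s}\setminus B_s}|\nabla\mathcal Ge_\rho|^2\le Cs^{2-n}\qquad\text{for all }s,\rho>0.$$
Hölder's inequality and summation over dyadic annuli bound $\nabla\mathcal Ge_\rho$ in $L^p_{\rm loc}$ for $p<n/(n-1)$. Weak compactness gives the stated Sobolev regularity, and
$$\int\nabla G(0,\cdot)\cdot\nabla\phi=\Theta^{-1}\lim_{\rho\to0}\int e_\rho\phi=\phi(0).$$

Point values will mean limits of averages over small balls. For nonnegative harmonic functions, such as $G(0,\cdot)$ away from $0$, these exist at every point of the support by Lemma 2(a). Essential bounds on open sets then hold pointwise. For bounded, compactly supported $f$, letting $\rho\to0$ in $\int e_\rho\,\mathcal Gf=\int f\,\mathcal Ge_\rho$ gives
$$\mathcal Gf(0)=\int G(0,\cdot)f.\tag{10}$$

### Asymptotics

We treat (a) and (b) together. In case (a) let $R\to0$ and $\lambda=\Theta$. In case (b) let $R\to\infty$ and $\lambda=\Theta(\infty)$. Put $w=\Gamma-\lambda G(0,\cdot)$. By monotonicity,
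$$\int\kappa=\Theta(\infty)-\Theta<\infty.$$

Let $f_R=R^{-2}1_{B_R}\operatorname{sign}w$ and $u_R=\mathcal Gf_R$. By (8),
$$|u_R(y)|\le C\min\{1,(R/|y|)^{n-2}\}.$$
By (1), (10) and symmetry,
$$R^{-2}\int_{B_R}|w|=\int wf_R=\int\kappa u_R-(\lambda-\Theta)\,u_R(0).\tag{11}$$
In case (a) the right side is $\int\kappa u_R$, which tends to $0$ by dominated convergence. In case (b) it is $\int\kappa\,(u_R-u_R(0))$. This tends to $0$ by (O2) and dominated convergence, because $|\Delta u_R|\le R^{-2}$.

It remains to make this pointwise. Let $|y|=r$ and $D=B_{r/2}(y)$. On $D$ we have $-\Delta w=\kappa\le Cr^{-n}$. Apply Lemma 2(a) to $|w-\mathcal G_D\kappa|$, and Lemma 2(c), rescaled and with $q=n$, to $\mathcal G_D\kappa$. This gives
$$r^{n-2}|w(y)|\le Cr^{-2}\int_{B_{2r}}|w|+C\Big(\int_D\kappa\Big)^{1/n}.$$
The first term tends to $0$ by (11), and the second because $\kappa$ is integrable. This proves (a) and (b) for $G$. The claim for $G_\Omega$ follows from (9). ∎

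## 5. Proof of Theorem 3

By (9) we may assume $\Omega_i=\mathbb R^N$. Write $S=\operatorname{sing}V$, $\mu_i=\|V_i\|$, and $\mathcal G_i$ for the potential operator of $V_i$.

By Allard's regularity theorem [A, §8], the $V_i$ converge smoothly, as graphs, over compact subsets of $\operatorname{reg}V$. We compare functions through these graphs. As in [G], $L^p$ convergence means $L^p$ convergence on such subsets, together with asymptotically small $L^p$ norms on small neighbourhoods of $S$. Since $\mu(S)=0$, these neighbourhoods have locally small $\mu_i$-measure for large $i$.

*Step 1: for $f\in C_c^\infty(\mathbb R^N)$, we have $\mathcal G_if\to\mathcal Gf$ smoothly on $\operatorname{reg}V$.* By Lemma 2(b), all these functions are bounded by $C(1+|y|)^{2-n}$. Interior elliptic estimates give subsequential limits. Each limit differs from $\mathcal Gf$ by a bounded harmonic function $h$ on $\operatorname{reg}V$ that tends to $0$ at infinity. We show that any such $h$ vanishes.

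The function $v=(h-\epsilon)^+$ is supported in some ball $B_R$. Cover $K=S\cap\overline{B_R}$ by finitely many arbitrarily small balls with $\sum r_l^{n-2}\le C$. The minimum of the corresponding standard cutoffs vanishes near $K$, equals $1$ outside a small neighbourhood of $K$, and has energy at most $C$.

Average $J$ such functions, chosen on shrinking neighbourhoods so that their gradients have disjoint supports. This standard capacity construction gives cutoffs $\chi_J$ that vanish near $K$, tend to $1$ off $K$, and satisfy $\int|\nabla\chi_J|^2\le C/J$. Testing the equation for $h$ with $\chi_J^2v$ gives
$$\int|\nabla(\chi_Jv)|^2=\int v^2|\nabla\chi_J|^2\to0.$$
The Sobolev inequality forces $v=0$. Thus $h\le0$, and likewise $h\ge0$.

*Step 2: point values.* Suppose $h_i\ge0$ are harmonic on $V_i$ and uniformly bounded in a fixed ball about $y$. Suppose they converge on $\operatorname{reg}V$ to a function $h$ that is harmonic on $V$ in that ball. If $\operatorname{spt}V_i\ni y_i\to y$, then Lemma 2(a) gives, for every small $\sigma$,
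$$\limsup_i|h_i(y_i)-h(y)|\le C\sigma^{-n}\limsup_i\int_{B_\sigma(y)}|h_i-h(y)|\,d\mu_i\le C\operatorname*{osc}_{B_{2\sigma}(y)}h.\tag{12}$$

*Step 3: duality, as in [G].* Let $0\le f\in C_c^\infty(\mathbb R^N\setminus(S\cup\{x_0\}))$. Apply (12) to $\mathcal G_if$ at $x_0$. The oscillation tends to $0$ by (O1), or by smoothness if $x_0$ is regular. So (10) gives
$$\int g_if\,d\mu_i=\mathcal G_if(x_i)\longrightarrow\mathcal Gf(x_0)=\int gf\,d\mu.$$
Since $0\le g_i\le\Gamma^{x_i}$, the $g_i$ subconverge smoothly on $\operatorname{reg}V\setminus\{x_0\}$. The last display identifies every limit as $g$.

The bound $g_i\le\Gamma^{x_i}$ also gives uniform local $L^p$ bounds for every $p<n/(n-2)$. By Hölder's inequality with a slightly larger exponent, small neighbourhoods of $S\cup\{x_0\}$ contribute little. This proves $L^p$ convergence.

Finally, (12) applied to $g_i$ gives (2). The assertions about its right side follow from (O1), from (1) with $\kappa=0$ on a cone, and from Theorem 2(a). ∎

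## 6. Why the uniform convergence statement needs correction

This section is not used above. For a constant sequence, uniform convergence in the sense of [G, §4.2] implies that the Green function is continuous. We show that continuity can fail on the annuli and neighbourhoods in question.

For $t\ge0$ let
$$X_t=\{(a,b,c)\in\mathbb C^3:\ a(b-a^2)c=t(a^3+b^3)\}.$$
These reduced quartics are stationary $4$-varifolds of multiplicity one, with $\Theta(0)=3$ and $\Theta(\infty)=4$. Their singular sets are algebraic of complex dimension at most one, and $X_t\to X_0$ as $t\to0$.

For $t>0$, the tangent cone at $0$ is the irreducible cubic $abc=t(a^3+b^3)$. It has multiplicity one and connected regular part, so it is indecomposable by the constancy theorem [S, §41].

Near $p_s=(0,0,s)$, $s>0$, the variety $X_t$ consists of two smooth sheets crossing along the $c$-axis. They depend smoothly on $t\ge0$. To see this, substitute $a=\xi b$ or $b=\xi a$ and use the implicit function theorem.

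The axis has real codimension two in each sheet, so bounded harmonic functions extend analytically across it on each sheet. Let $G_t$ be the Green function of $X_t$, and let $J_t(s)$ be the difference between the two sheet values of $G_t(0,\cdot)$ at $p_s$. Then $J_t$ is real analytic on $(0,\infty)$.

On $X_0$, the uniqueness proved in Step 1 of Section 5 shows that $\mathcal G$ acts on each irreducible component separately. Hence $\Gamma-3G_0(0,\cdot)=\mathcal G\kappa$ vanishes on the plane $a=0$. On the nonconical component $b=a^2$ it is nonnegative, superharmonic and not identically zero, hence positive. So $J_0(1)\ne0$.

By (1), for $f\in C_c^\infty$,
$$\int(\Gamma-3G_t(0,\cdot))f\,d\mu_t=\int\kappa_t\,\mathcal G_tf\,d\mu_t.$$
The measures $\kappa_t\mu_t$, $t\geq 0$, all have mass $4-3=1$ and converge smoothly on $\operatorname{reg}X_0$, so no mass is lost in the limit. The functions $\mathcal G_tf$ are uniformly bounded and converge there by Step 1 of Section 5. Thus the right side converges to its value at $t=0$, and $G_t(0,\cdot)\to G_0(0,\cdot)$ on $\operatorname{reg}X_0$. Elliptic estimates on the two sheets give $J_t(1)\to J_0(1)$.

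Fix $t>0$ with $J_t(1)\ne0$. The zeros of $J_t$ are isolated, so $G_t(0,\cdot)$ has discontinuities in every annulus about the indecomposable pole $0$.

By Theorem 3 with $V_i=X_t$, the jump at $p_1$ persists for regular poles $x$ close to $0$. By analyticity again, $G_t(x,\cdot)$ has discontinuities in every neighbourhood of the indecomposable point $0$. So both clauses fail, and the oscillation term in (2) cannot be dropped.

## References

[A] W. K. Allard, On the first variation of a varifold, *Ann. of Math.* 95 (1972), 417–491.

[BG] E. Bombieri and E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, *Invent. Math.* 15 (1972), 24–46.

[BH] I. Blank and Z. Hao, The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators, *Comm. Anal. Geom.* 23 (2015), 129–158.

[CLY] S.-Y. Cheng, P. Li and S.-T. Yau, Heat equations on minimal submanifolds and their applications, *Amer. J. Math.* 106 (1984), 1033–1065.

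[DJX] Q. Ding, J. Jost and Y. L. Xin, Minimal graphs of arbitrary codimension in Euclidean space with bounded 2-dilation, arXiv:2109.09383.

[G] Y. Guo, Green functions on stationary varifolds, arXiv:2404.00119.

[GW] M. Grüter and K.-O. Widman, The Green function for uniformly elliptic equations, *Manuscripta Math.* 37 (1982), 303–342.

[Me] U. Menne, Sobolev functions on varifolds, *Proc. London Math. Soc.* 113 (2016), 725–774.

[MS] J. H. Michael and L. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, *Comm. Pure Appl. Math.* 26 (1973), 361–379.

[Mo] J. Moser, A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations, *Comm. Pure Appl. Math.* 13 (1960), 457–468.

[S] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[W] Z. Wang, Mean convex smoothing of mean convex cones, *Geom. Funct. Anal.* 34 (2024), 263–301.

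**Further credit.** Subtracting a paraboloid from a potential is the idea behind Caffarelli's proof of the mean value theorem, developed in [BH]. Proposition 4 applies it to the potential of a sublevel set of $u$, with Kato's inequality in place of an obstacle problem. The identity $-\Delta\Gamma=\kappa$ away from the pole is classical and also appears in [G, Lemma 7.2].
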